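\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[The non-isothermal Westervelt equation]{A short proof of $L_p$-$L_q$-well-posedness for the non-isothermal Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wilke's $L_p$-$L_q$-well-posedness theorem for the Westervelt--Pennes system with inhomogeneous Dirichlet or Neumann data. The system is rewritten as a fixed point equation for one function in $L_p(L_q)$, and the fixed point map is a contraction in a weighted norm. The only linear theory required is that of the scalar heat equation. The argument also gives a smallness threshold which is uniform on bounded sets of thermal data and, for causal heat sources, unconditional uniqueness. Two examples show that neither boundedness nor causality can be omitted.
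\end{abstract}

\maketitle

\section{Introduction}

\noindent
Ultrasound heats the tissue through which it travels, and the heating in turn changes the acoustic properties of the tissue. This feedback is modelled by coupling Westervelt's equation \cite{Wes63} for the pressure fluctuation $u$ to Pennes' equation \cite{Pen48} for the temperature $\theta$. On $J=(0,T)$ and a bounded domain $\Omega\subset\R^d$, the problem reads
\begin{equation}\label{eq:WP}
\begin{aligned}
u_{tt}-c^2(\theta)\Delta u-b(\theta)\Delta u_t&=k(\theta)(u^2)_{tt}&&\text{in }J\times\Omega,\\
\rho_aC_a\theta_t-\kappa_a\Delta\theta+\rho_bC_bW(\theta-\theta_a)&=Q(u_t)&&\text{in }J\times\Omega,\\
(\cB_ju,\cB_\ell\theta)&=(g,h)&&\text{on }J\times\partial\Omega,\\
(u(0),u_t(0),\theta(0))&=(u_0,u_1,\theta_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
The coefficients $c,b,k$ describe sound speed, sound diffusivity and nonlinearity, $Q$ is the heat produced by absorption, and $\rho_a,C_a,\kappa_a,\rho_b,C_b,W,\theta_a$ are positive constants. The indices $j,\ell\in\{0,1\}$ select either the trace $\cB_0$ or the normal derivative $\cB_1$.

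For constant temperature we refer to \cite{KL09,MW11} and, for recent results under weaker smallness conditions, to \cite{BW26}. Nikoli\'c and Said-Houari \cite{NS22a,NS22b} treated the coupled system by energy estimates, with constant $b$ and homogeneous Dirichlet conditions. Wilke \cite[Theorem 1.1]{Wil} proved well-posedness of \eqref{eq:WP} for data of optimal $L_p$-$L_q$-regularity. The purpose of this note is to give a simpler proof of his theorem.

Solutions are sought with $u\in\E^u$ and $\theta\in\E_{rs}$, where
\[
\E^u:=W_p^2(J;L_q(\Omega))\cap W_p^1(J;W_q^2(\Omega)),\qquad
\E_{rs}:=W_r^1(J;L_s(\Omega))\cap L_r(J;W_s^2(\Omega)).
\]
Thus $u_t\in\E_{pq}$. The space $\Y^u$ of \emph{acoustic data} consists of the triples $\xi=(g,u_0,u_1)$ with
\begin{gather*}
g\in F_{pq}^{2-j/2-1/2q}(J;L_q(\partial\Omega))\cap W_p^1(J;W_q^{2-j-1/q}(\partial\Omega)),\\
u_0\in W_q^2(\Omega),\qquad u_1\in B_{qp}^{2-2/p}(\Omega),\\
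\cB_ju_0=g(0),\qquad\text{and}\qquad \cB_ju_1=g_t(0)\ \text{ if }\ 1-j/2-1/2q>1/p.
\end{gather*}
The space $\Y^\theta$ of \emph{thermal data} consists of the pairs $\eta=(h,\theta_0)$ with
\begin{gather*}
h\in F_{rs}^{1-\ell/2-1/2s}(J;L_s(\partial\Omega))\cap L_r(J;W_s^{2-\ell-1/s}(\partial\Omega)),\qquad
\theta_0\in B_{sr}^{2-2/r}(\Omega),\\
\cB_\ell\theta_0=h(0)\ \text{ if }\ 1-\ell/2-1/2s>1/r.
\end{gather*}
Both are Banach spaces under the sum of the norms of the components. A map between spaces of functions on $J$ is called \emph{causal} if, for every $t$, arguments which agree on $(0,t)$ have images which agree on $(0,t)$. The usual source $Q(v)=Cv^2$ is causal, whereas its average over $J$ is not.

\begin{theorem}\label{thm:main}
Fix $T\in(0,\infty)$, a bounded $C^2$-domain $\Omega\subset\R^d$, and $c,b,k\in C^1(\R)$ with $b\ge b_0>0$. Let $p,q,r,s\in(1,\infty)$ satisfy
\[
\frac dq<2,\qquad \frac2r+\frac ds<2,\qquad 1-\frac j2-\frac1{2q}\ne\frac1p,\qquad 1-\frac\ell2-\frac1{2s}\ne\frac1r,
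\]
and let $Q\in C^1(\E_{pq};L_r(J;L_s(\Omega)))$ with $Q(0)=0$. For every $R>0$ there are $\delta,\varepsilon>0$ such that the following holds whenever $\|\xi\|_{\Y^u}<\delta$ and $\|\eta\|_{\Y^\theta}<R$.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:WP} has exactly one solution $(u,\theta)\in\E^u\times\E_{rs}$ with $\|u\|_{\E^u}\le\varepsilon$. The map $(\xi,\eta)\mapsto(u,\theta)\in\E^u\times\E_{rs}$ is of class $C^1$.
\item[(ii)] If $Q$ is causal, then \eqref{eq:WP} has no other solution in $\E^u\times\E_{rs}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:reading}
The hypotheses and the spaces are those of \cite[Theorem 1.1]{Wil}, and the thermal data may be arbitrarily large. That theorem is worded with $\delta=\delta(T)$ and with unqualified uniqueness. Its proof produces $\delta$ after reference thermal data have been fixed, and it gives uniqueness near a reference solution. Qualifications of this kind are unavoidable: we show in Section \ref{sec:examples} that $\delta$ cannot in general be independent of $\theta_0$, and that a non-causal $Q$ may admit a second solution. Part (i) contains everything that the proof in \cite{Wil} yields. The uniformity of $\delta$ on $\{\|\eta\|_{\Y^\theta}<R\}$ and part (ii) go beyond it.
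\end{remark}

The proof in \cite{Wil} applies the implicit function theorem to a map with seven components, one for each equation, boundary condition and initial condition. It therefore needs an isomorphism theorem for the linearized system, and most of the work lies there. One characterizes the traces of $\E^u$, splits the linear Westervelt problem into two auxiliary problems, rewrites one of them as a first order system with an operator matrix, applies the non-autonomous theory of Pr\"uss and Schnaubelt \cite{PS01}, and couples the result to the heat equation.

We avoid these steps by taking as the only unknown the function
\[
f=u_{tt}-a\Delta u_t\in L_p(J;L_q(\Omega)),
\]
where $a$ is the diffusivity at a reference temperature. Both $u$ and $\theta$ are recovered from $f$ by solving heat equations, and they then satisfy all initial and boundary conditions by construction. What remains is an equation $f=G(f)$. The derivative of $G$ at the reference state is an integral over the past, so it is small in an exponentially weighted norm. In this way the single inequality \eqref{eq:Volterra} replaces the linear theory of the Westervelt equation and of the coupled system. The mixed embedding $\E_{pq}\hookrightarrow L_{2p}(J;L_{2q}(\Omega))$ used in \cite{Wil} is not needed either.

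The individual devices are known. Solving a heat equation for $u_t$ and integrating in time is an auxiliary step in \cite{MW13,Wil}. For abstract linear problems, Batty, Chill and Srivastava \cite{BCS08} derive second order from first order maximal regularity. Using the right-hand side as the unknown is classical, exponential renorming is due to Bielecki \cite{Bie56}, and causal nonlinearities in maximal regularity spaces are studied by Amann \cite{Ama05}. We use no result from these papers.

Section \ref{sec:heat} recalls the theorem on the heat equation, Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:examples} gives the two examples.

\subsection{Notations}
All functions are real-valued. The letters $W$, $B$, $F$ with indices denote Sobolev--Slobodeckii, Besov and Triebel--Lizorkin spaces, as in \cite{Ama19}. We abbreviate
\[
X:=L_p(J;L_q(\Omega)),\qquad \cC:=C([0,T]\times\overline\Omega).
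\]
For $f\in X$ and $t\in[0,T]$ we put $P_tf:=\mathbf 1_{(0,t)}f$ and $\|f\|_t:=\|P_tf\|_X$.

\section{Maximal regularity of the heat equation}\label{sec:heat}

The following is the scalar second order case of the theorem of Denk, Hieber and Pr\"uss \cite[Theorem 2.3]{DHP07}. It is also the starting point of \cite{Wil}, and it is the only result on differential equations that we use.

\begin{theorem}\label{thm:heat}
Let $\Omega$ be a bounded $C^2$-domain, $T<\infty$, $\omega\in\R$, and let $a\in\cC$ be strictly positive. Let $p,q\in(1,\infty)$, $j\in\{0,1\}$ and $\gamma:=1-j/2-1/2q\neq1/p$. Given
\[
f\in X,\quad \varphi\in F_{pq}^{\gamma}(J;L_q(\partial\Omega))\cap L_p(J;W_q^{2-j-1/q}(\partial\Omega)),\quad v_0\in B_{qp}^{2-2/p}(\Omega),
\]
with $\cB_jv_0=\varphi(0)$ if $\gamma>1/p$, the problem
\[
v_t-a\Delta v+\omega v=f,\qquad \cB_jv=\varphi,\qquad v(0)=v_0
\]
has a unique solution $v\in\E_{pq}$, and $(f,\varphi,v_0)\mapsto v$ is linear and bounded.
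\end{theorem}

Uniqueness on the subintervals $(0,t)$ shows that $f\mapsto v$ is causal. If $(g,u_0,u_1)\in\Y^u$, then $(\varphi,v_0)=(g_t,u_1)$ is admissible and depends boundedly on $(g,u_0,u_1)$, because $\partial_t$ is bounded from $F_{pq}^{\gamma+1}$ to $F_{pq}^\gamma$ (see e.g.\ \cite[Proposition 3.10]{MV12}).

The two inequalities imposed on the exponents in Theorem \ref{thm:main} enter only through the next lemma.

\begin{lemma}\label{lem:emb}
\emph{(a)} If $d/q<2$, then $(u,w)\mapsto(uw)_{tt}$ is a bounded bilinear map $\E^u\times\E^u\to X$.

\emph{(b)} If $2/r+d/s<2$, then $\E_{rs}$ embeds compactly into $\cC$.
\end{lemma}

\begin{proof}
(a) By H\"older's inequality,
\[
\|(uw)_{tt}\|_X\le\|u_{tt}\|_X\|w\|_\infty+2\|u_t\|_{L_\infty(J;L_q)}\|w_t\|_{L_p(J;L_\infty)}+\|u\|_\infty\|w_{tt}\|_X.
\]
Now use $W_p^1\hookrightarrow L_\infty$ in time and $W_q^2\hookrightarrow L_\infty$ in space.

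(b) We have $\E_{rs}\hookrightarrow C([0,T];B_{sr}^{2-2/r}(\Omega))$ by \cite[Theorem III.4.10.2]{Ama95}, and $B_{sr}^{2-2/r}(\Omega)$ embeds compactly into $C(\overline\Omega)$ since $2-2/r>d/s$. So the functions in the unit ball of $\E_{rs}$ take their values in a fixed compact subset of $C(\overline\Omega)$. They are equicontinuous in the $L_s$-metric, which on that compact set is uniformly equivalent to the supremum metric. The Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection*{Step 1: Reduction to one equation}
By Theorem \ref{thm:heat} with $(r,s,\ell)$ in place of $(p,q,j)$, the equation, boundary condition and initial condition for $\theta$ in \eqref{eq:WP} are together equivalent to
\[
\theta=\vartheta_\eta+HQ(u_t).
\]
Here $\vartheta_\eta\in\E_{rs}$ is the temperature for $Q=0$, a continuous affine function of $\eta$. The bounded, linear and causal operator $H:L_r(J;L_s(\Omega))\to\E_{rs}$ inverts $\rho_aC_a\partial_t-\kappa_a\Delta+\rho_bC_bW$ under zero initial and boundary conditions.

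Fix a reference temperature $\vartheta_*\in\cC$ and put $a:=b(\vartheta_*)$. For $f\in X$ and $\xi\in\Y^u$, let $v\in\E_{pq}$ be the solution of
\begin{equation}\label{eq:v}
v_t-a\Delta v=f,\qquad \cB_jv=g_t,\qquad v(0)=u_1,
\end{equation}
and set $U(f,\xi)(t):=u_0+\int_0^tv(\tau)\,d\tau$. The map $U:X\times\Y^u\to\E^u$ is linear and bounded. Since $\cB_ju_0=g(0)$, the function $u=U(f,\xi)$ satisfies $\cB_ju=g$, $u(0)=u_0$ and $u_t(0)=u_1$. Conversely, every $u\in\E^u$ with these three properties equals $U(f,\xi)$ for $f=u_{tt}-a\Delta u_t$, because $u_t$ solves \eqref{eq:v}.

Define $G:X\times\Y^u\times\cC\to X$ by
\begin{equation}\label{eq:G}
\begin{gathered}
G(f,\xi,\vartheta):=c^2(\theta)\Delta u+(b(\theta)-a)\Delta u_t+k(\theta)(u^2)_{tt},\\
\text{where}\quad u=U(f,\xi),\quad\theta=\vartheta+HQ(u_t).
\end{gathered}
\end{equation}
By the above, $f\mapsto(u,\theta)$ is a bijection from the fixed points of $G(\cdot,\xi,\vartheta_\eta)$ onto the solutions of \eqref{eq:WP} in $\E^u\times\E_{rs}$.

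The map $G$ is $C^1$. Indeed, $\theta\in\cC$ is a $C^1$-function of $(f,\xi,\vartheta)$ by Lemma \ref{lem:emb}(b), and composition with $c^2$, $b$ or $k$ is a $C^1$-map of $\cC$ into itself. All other operations in \eqref{eq:G} are bounded and linear or bilinear, by Lemma \ref{lem:emb}(a). Note also that $G(0,0,\vartheta)=0$ for every $\vartheta$.

\subsection*{Step 2: The contraction}
At $(f,\xi,\vartheta)=(0,0,\vartheta_*)$ we have $u=0$ and $\theta=\vartheta_*$. The last two terms of $G$ each contain two factors which vanish at this point, and in the first term the variation of $\theta$ is multiplied by $\Delta u=0$. Hence $K:=D_fG(0,0,\vartheta_*)$ is given by
\[
(Kf)(t)=c^2(\vartheta_*(t))\int_0^t\Delta v(t-\sigma)\,d\sigma,
\]
where $v$ solves \eqref{eq:v} with $\xi=0$. Replacing $f$ by $P_\tau f$ does not change $v$ on $(0,\tau)$, so $\|\Delta v\|_\tau\le C\|f\|_\tau$ with $C$ independent of $\tau$. Minkowski's integral inequality gives, for some $M>0$ and all $t\in[0,T]$,
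\begin{equation}\label{eq:Volterra}
\|Kf\|_t\le\|c^2(\vartheta_*)\|_\infty\int_0^t\|\Delta v\|_{t-\sigma}\,d\sigma\le M\int_0^t\|f\|_\tau\,d\tau.
\end{equation}
From now on $X$ carries the equivalent norm
\[
\|f\|_*:=\max_{0\le t\le T}e^{-4Mt}\|f\|_t.
\]
Inserting $\|f\|_\tau\le e^{4M\tau}\|f\|_*$ into \eqref{eq:Volterra}, we get $\|Kf\|_*\le\frac14\|f\|_*$.

Since $DG$ is continuous, there are $\beta>0$ and $L\ge1$ such that $\|D_fG\|\le\frac12$ and $\|D_\xi G\|\le L$ as long as $\|f\|_*$, $\|\xi\|$ and $\|\vartheta-\vartheta_*\|_\infty$ are at most $\beta$. On this set, $G(0,0,\vartheta)=0$ implies
\[
\|G(f,\xi,\vartheta)\|_*\le\tfrac12\|f\|_*+L\|\xi\|.
\]
Thus, for $\|\xi\|<\beta/(2L)$ and $\|\vartheta-\vartheta_*\|_\infty<\beta$, the map $G(\cdot,\xi,\vartheta)$ is a $\frac12$-contraction of the ball $\{\|f\|_*\le\beta\}$ into itself. Its unique fixed point in this ball satisfies
\begin{equation}\label{eq:bound}
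\|f\|_*\le2L\|\xi\|<\beta.
\end{equation}
As $I-D_fG$ is invertible there, $f$ is a $C^1$-function of $(\xi,\vartheta)$ by the implicit function theorem. For $\vartheta=\vartheta_\eta$ we obtain a solution $u=U(f,\xi)$, $\theta=\vartheta_\eta+HQ(u_t)$ of \eqref{eq:WP}, which is a $C^1$-function of $(\xi,\eta)$ with values in $\E^u\times\E_{rs}$.

Since $\vartheta_*$ was arbitrary, we have at this point existence, local uniqueness and $C^1$-dependence near $(0,\eta)$ for every $\eta\in\Y^\theta$. This is the conclusion reached in \cite[Section 3]{Wil}. The next two steps supply the additions mentioned in Remark \ref{rem:reading}.

\subsection*{Step 3: Uniformity in the thermal data}
By Lemma \ref{lem:emb}(b), the set $\{\vartheta_\eta:\|\eta\|<R\}$ is relatively compact in $\cC$. So it is covered by finitely many of the balls $\{\|\vartheta-\vartheta_*\|_\infty<\beta\}$ from Step 2. Choose $\varepsilon$ such that, for each of these finitely many $\vartheta_*$, the bound $\|u\|_{\E^u}\le\varepsilon$ implies $\|u_{tt}-a\Delta u_t\|_*\le\beta$. Then choose $\delta$ below all the numbers $\beta/(2L)$, and so small that \eqref{eq:bound} gives $\|U(f,\xi)\|_{\E^u}\le\varepsilon$ for $\|\xi\|<\delta$. Now (i) follows from Step 2.

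\subsection*{Step 4: Causal sources}
Fix $\xi,\eta$ and a ball of the covering which contains $\vartheta_\eta$. Write $G=G(\cdot,\xi,\vartheta_\eta)$, let $f$ be the fixed point from Step 2, and let $\tilde f\in X$ be any fixed point. If $Q$ is causal, then so is $G$, that is, $P_tG=P_tGP_t$. Moreover, $P_t$ does not increase $\|\cdot\|_*$. Whenever $\|P_t\tilde f\|_*\le\beta$, we therefore have
\[
\|P_t\tilde f-P_tf\|_*\le\|G(P_t\tilde f)-G(P_tf)\|_*\le\tfrac12\|P_t\tilde f-P_tf\|_*,
\]
so that $P_t\tilde f=P_tf$ and, by \eqref{eq:bound}, $\|P_t\tilde f\|_*<\beta$. The continuous function $t\mapsto\|P_t\tilde f\|_*$ thus starts at $0$ and never takes the value $\beta$. Hence $\|\tilde f\|_*<\beta$ and $\tilde f=f$, which proves (ii). \qed

\section{Non-Existence and Non-Uniqueness}\label{sec:examples}

The following examples justify Remark \ref{rem:reading} and play no role in the proof above. In both we take
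\begin{gather*}
\Omega=(0,\pi),\quad T=1,\quad p=q=r=s=2,\quad j=\ell=1,\\
g=h=0,\quad u_0=0,\quad \rho_aC_a=\kappa_a=\rho_bC_bW=1.
\end{gather*}
The hypotheses of Theorem \ref{thm:main} on the exponents and on $c,b,k,Q$ hold in each case, and $\|\xi\|_{\Y^u}$ is a constant multiple of a parameter $\alpha>0$.

\begin{example}[$\delta$ must depend on $R$]
Let $b=c=1$ and $Q=0$. Choose a smooth $k>0$ with $k(\theta_a+\tau)=n$ for $e^{2n-1}\le\tau\le e^{2n}$ and $n=1,2,\dots$. Take the constant initial values $u_1=\alpha$ and $\theta_0=\theta_a+e^{2n}$, and suppose that $(u,\theta)\in\E^u\times\E_{rs}$ solves \eqref{eq:WP}. Then $\theta=\theta_a+e^{2n-t}$, so $k(\theta)=n$ throughout. Put
\[
m(t):=\frac1\pi\int_0^\pi(u-nu^2)\,dx.
\]
Integrating the first equation of \eqref{eq:WP} over $\Omega$ gives $m''=0$, while $m(0)=0$ and $m'(0)=\alpha$. Since $u-nu^2\le1/(4n)$ pointwise, we find $\alpha=m(1)\le1/(4n)$. So, however small $\alpha$ is, no solution exists once $n>1/(4\alpha)$.
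\end{example}

\begin{example}[Part (ii) fails without causality]
Let $c=k=0$, $b(\theta_a+\tau)=1+3\tau^2$ and
\[
Q(v)(t,x)=(1+t)\,\|v_t\|_{L_2(J\times\Omega)}^4.
\]
Take $\theta_0=\theta_a$ and $u_1=\alpha\cos x$. For each $\mu\ge0$, the pair
\[
u=\alpha\cos x\int_0^te^{-\tau-\mu^2\tau^3}\,d\tau,\qquad\theta=\theta_a+\mu t
\]
satisfies the first equation of \eqref{eq:WP} and all initial and boundary conditions. It satisfies the second equation if and only if $\mu=\alpha^4N(\mu)^2$, where
\[
N(\mu):=\frac\pi2\int_0^1(1+3\mu^2t^2)^2e^{-2t-2\mu^2t^3}\,dt.
\]
For $\mu\ge1$, integration over $(0,\mu^{-2/3})$ alone gives $N(\mu)\ge\frac{9\pi}{10}e^{-4}\mu^{2/3}$. The continuous function $\mu\mapsto\mu-\alpha^4N(\mu)^2$ is therefore negative at $\mu=0$ and for large $\mu$, and it is positive at $\mu=1$ if $\alpha$ is small. Hence \eqref{eq:WP} has at least two solutions for every sufficiently small $\alpha>0$.
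\end{example}

\begin{thebibliography}{99}

\bibitem{Ama95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems. Vol.~I: Abstract Linear Theory}, Birkh\"auser, 1995.

\bibitem{Ama05} H.~Amann, Quasilinear parabolic problems via maximal regularity, \emph{Adv. Differential Equations} 10 (2005), 1081--1110.

\bibitem{Ama19} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems. Vol.~II: Function Spaces}, Birkh\"auser, 2019.

\bibitem{BCS08} C.~J.~K.~Batty, R.~Chill and S.~Srivastava, Maximal regularity for second order non-autonomous Cauchy problems, \emph{Studia Math.} 189 (2008), 205--223.

\bibitem{Bie56} A.~Bielecki, Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires, \emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

\bibitem{BW26} T.~Boudjeriou and M.~Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: A unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795 (2026).

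\bibitem{DHP07} R.~Denk, M.~Hieber and J.~Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, \emph{Math. Z.} 257 (2007), 193--224.

\bibitem{KL09} B.~Kaltenbacher and I.~Lasiecka, Global existence and exponential decay rates for the Westervelt equation, \emph{Discrete Contin. Dyn. Syst. Ser. S} 2 (2009), 503--523.

\bibitem{MW11} S.~Meyer and M.~Wilke, Optimal regularity and long-time behavior of solutions for the Westervelt equation, \emph{Appl. Math. Optim.} 64 (2011), 257--271.

\bibitem{MW13} S.~Meyer and M.~Wilke, Global well-posedness and exponential stability for Kuznetsov's equation in $L_p$-spaces, \emph{Evol. Equ. Control Theory} 2 (2013), 365--378.

\bibitem{MV12} M.~Meyries and M.~Veraar, Sharp embedding results for spaces of smooth functions with power weights, \emph{Studia Math.} 208 (2012), 257--293.

\bibitem{NS22a} V.~Nikoli\'c and B.~Said-Houari, Local well-posedness of a coupled Westervelt--Pennes model of nonlinear ultrasonic heating, \emph{Nonlinearity} 35 (2022); arXiv:2108.06999.

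\bibitem{NS22b} V.~Nikoli\'c and B.~Said-Houari, The Westervelt--Pennes model of nonlinear thermoacoustics: Global solvability and asymptotic behavior, \emph{J. Differential Equations} 336 (2022).

\bibitem{Pen48} H.~H.~Pennes, Analysis of tissue and arterial blood temperatures in the resting human forearm, \emph{J. Appl. Physiol.} 1 (1948), 93--122.

\bibitem{PS01} J.~Pr\"uss and R.~Schnaubelt, Solvability and maximal regularity of parabolic evolution equations with coefficients continuous in time, \emph{J. Math. Anal. Appl.} 256 (2001), 405--430.

\bibitem{Wes63} P.~J.~Westervelt, Parametric acoustic array, \emph{J. Acoust. Soc. Am.} 35 (1963), 535--537.

\bibitem{Wil} M.~Wilke, $L_p$-$L_q$-theory for a quasilinear non-isothermal Westervelt equation, \emph{Appl. Math. Optim.} 88 (2023). Numbering and wording refer to arXiv:2204.09630 (April 2022).

\end{thebibliography}

\end{document}
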